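\documentclass[10pt,prd,longbibliography]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Period-doubled dividing surfaces in a caldera potential energy surface: existence and structure at all energies above the bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytical treatment of the period-doubling bifurcations of dividing surfaces in a 2D caldera potential, previously studied numerically for one set of parameters and a bounded interval of energies. For an explicit range of parameters that includes the standard ones, we prove that the vertical family of the well has exactly two period-doubling bifurcations. From each of them a continuous family of horseshoe-shaped orbits extends to infinite energy. Every associated dividing surface is an embedded sphere that meets the parent surface in exactly one circle. This circle is the rim of the hole seen in the $(y,p_x,p_y)$ projection, and the hole never closes. We determine the growth exponents of the ranges of the surfaces. We also show that their momentum range, initially smaller than that of the parent surface, eventually exceeds it.
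\end{abstract}

\maketitle

\section{Introduction}

Our goal is to follow the dividing surfaces created by period-doubling in a caldera potential from their birth to infinite energy. The caldera has a central well surrounded by four index-1 saddles, and it models several organic reactions \cite{Collins,KW18}.

Dividing surfaces are the surfaces through which transition state theory measures flux. In two degrees of freedom they are built from periodic orbits, following Pechukas and Pollak \cite{PP}. An orbit that runs along a simple curve between two turning points gives a sphere \cite{Mauguiere}. In the caldera these surfaces have been used to study transport \cite{KW18} and to classify trajectories \cite{KW25}.

Katsanikas and Wiggins \cite{KW18} found numerically that the vertical family of the well has period-doubling bifurcations at $E\approx21$ and $E\approx29.64$. The closest work to ours is that of Katsanikas, Agaoglou and Wiggins \cite{KAW}, who followed the bifurcating orbits up to $E=34$ and computed their dividing surfaces. They described the 3D projections as parabolic cylinders, distorted cylinders and ellipsoidal rings with a hole. They also observed that the two families have opposite orientations, and they plotted the ranges of the surfaces. In other potentials, the stability of straight-line orbits has been analyzed through Hill and Lam\'e equations \cite{CPR,BMT}, and banana-shaped orbits through normal forms \cite{MP}. Period-doubling in other systems has been verified with computer assistance on bounded parameter intervals \cite{WZ,HL}. We know of no earlier proof that the two caldera families exist, and of no result on their fate at high energy.

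In this paper we prove that there are exactly two period-doublings (Theorem \ref{t1}) and that both new families reach infinite energy (Theorem \ref{t2}). We then determine the structure and the growth of their dividing surfaces (Theorem \ref{t3}). The proofs use no numerical integration. The strategy of preserving a nodal property along a branch is due to Rabinowitz \cite{Rab}, and the use of analyticity to obtain a path is due to Dancer \cite{Dancer}. The new step is to find a property that is preserved in the caldera: on each half of the orbit, both the height $y$ and the polar angle are monotone.

Section \ref{model} introduces the model. Section \ref{per} treats the periodic orbits and section \ref{results} the dividing surfaces. The conclusions are in section \ref{concl}, and three estimates are proved in the appendix.

\section{Model}\label{model}

The caldera potential is $c_1(x^2+y^2)+c_2y-c_3(x^4+y^4-6x^2y^2)$, with $c_1,c_2>0>c_3$ and unit mass. We measure length in units of $\sqrt{c_1/(2|c_3|)}$, time in units of $1/\sqrt{2c_1}$ and energy in units of $c_1^2/|c_3|$. Writing $u=p_x=\dot x$ and $v=p_y=\dot y$, we obtain $H=(u^2+v^2)/2+V=E$ with
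\begin{equation}
V=\frac{x^2+y^2}{2}+by+\frac{x^4+y^4-6x^2y^2}{4},\qquad b^2=\frac{c_2^2|c_3|}{2c_1^3}.
\end{equation}
\emph{Throughout the paper we assume $0<b\le1/9$.} The parameters $(5,3,-0.3)$ of \cite{KAW,KW18} give $b^2=0.0108<1/81$.

The equations of motion are
\begin{equation}\label{eom}
\ddot x=-xQ,\qquad \ddot y=-U'(y)+3x^2y,\qquad Q=1+x^2-3y^2,\qquad U(y)=by+\frac{y^2}2+\frac{y^4}4 .
\end{equation}
The well is the nondegenerate minimum $(0,-\beta)$, where $\beta+\beta^3=b$. Its energy is $E_0=U(-\beta)<0$. We put $\gamma=(b/4)^{1/3}$, so that
\[
0<\beta<b,\qquad \gamma>2.7\,b .
\]
By \eqref{eom}, $x$ and $u$ vanish simultaneously only if $x\equiv0$.

Let $r^2=x^2+y^2$, $L=xv-yu$ and $N=uv+x(U'(y)-x^2y)$. The quadratic part $uv+xy$ of $N$ is a classical integral of the isotropic oscillator. Differentiation gives
\begin{align}
\dot L&=xG,\qquad G=4y(x^2-y^2)-b,\label{L}\\
\dot N&=2x(3y^2-x^2)v,\label{N}\\
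\ddot v&=-(1+3y^2-3x^2)v+6xyu,\label{v}\\
\tfrac12\tfrac{d^2}{dt^2}r^2&=3(u^2+v^2)-4E+r^2+3by.\label{vir}
\end{align}
A solution with $v\equiv L\equiv0$ on an interval is an equilibrium. Indeed, $y$ is constant and $yu\equiv0$, while $y\equiv0$ would give $\ddot y=-b\neq0$.

\section{Periodic Orbits}\label{per}

\subsection{The family of the well}

For each $E>E_0$ the axis $x=0$ carries one periodic orbit. We call these orbits the family of the well. Let $y(t)$ go from the lower turning point $y_-$ at $t=0$ to the upper turning point $y_+$ at $t=T$. The transverse variational equation is
\begin{equation}\label{hill}
\ddot\xi+(1-3y(t)^2)\xi=0 .
\end{equation}
Let $\Delta(E)$ be the trace of its monodromy matrix over the period $2T$.

\begin{theorem}\label{t1}
There are energies $0<E_1<E_2<E_3$ such that $|\Delta|<2$ on $(E_0,E_1)\cup(E_2,E_3)$, $\Delta<-2$ on $(E_1,E_2)$, and $\Delta>2$ on $(E_3,\infty)$. Equation \eqref{hill} has a nonzero solution with $\dot\xi(0)=\xi(T)=0$ exactly when $E=E_1$, and one with $\xi(0)=\dot\xi(T)=0$ exactly when $E=E_2$. These solutions have no zeros in $(0,T)$.
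\end{theorem}

\begin{proof}
Write $y_\pm=-\mu\pm a$. The amplitude $a$ increases with $E$, and $U(y_+)=U(y_-)$ gives $\mu(1+\mu^2+a^2)=b$. Put $y=-\mu-a\cos\phi$, $0\le\phi\le\pi$. Factoring $E-U$ gives $\dot\phi=w$, where
\[
w^2=1+\mu^2+\tfrac12a^2+\tfrac12(y-\mu)^2 .
\]
Equation \eqref{hill} becomes $(w\xi')'+\rho\xi=0$ with $\rho=(1-3y^2)/w$. Its quadratic form is
\[
B_a(\xi)=\int_0^\pi(w\xi'^2-\rho\xi^2)\,d\phi=\int_0^T\big(\dot\xi^2+(3y^2-1)\xi^2\big)dt .
\]
Let $\lambda_1,\lambda_2,\lambda_3$ be the lowest eigenvalues of $B_a$ in $L^2(d\phi)$ under the constraint $\xi(\pi)=0$, the constraint $\xi(0)=0$, and no constraint, respectively. Then $\lambda_3<\lambda_1,\lambda_2$. Since $w>1$ and $\rho<1$, comparison with $-d^2/d\phi^2-1$ shows that all higher eigenvalues of these problems are positive, as are all Dirichlet eigenvalues.

\emph{Small amplitudes.} Let $a\le2/5$. Then $3y^2<1$ and $w^2<2$. The mean of $y^2$ with weight $\xi^2$, for $\xi=\cos(\phi/2)$ or $\sin(\phi/2)$, is $a^2/2+\mu^2\pm a\mu<1/7$. Hence $B_a(\xi)<(\pi/\sqrt2)(1/4-2/7)<0$, and all three $\lambda_j$ are negative.

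\emph{Monotonicity.} Let $a\ge2/5$. Put $\nu=-a\,\partial_a\mu=2a^2\mu/(1+3\mu^2+a^2)$ and $\delta=\mu+\nu$. Then
\[
\delta\le b\,\frac{1+3a^2}{(1+a^2)^2}\le\frac18,\qquad \delta a<1,\qquad a\,\partial_ay=y+\delta .
\]
The quantity $J=a\,\partial_aw/w$ equals
\[
J=\frac{a^2+(y+\nu)^2-(\mu^2+4\mu\nu+\nu^2)}{2+2\mu^2+a^2+(y-\mu)^2}.
\]
The numerator is at least $a^2-\frac32\delta^2>a^2-0.024$. The denominator exceeds the numerator by at least $2-2\delta y>0$. Thus $0<J<1$, and
\[
-aw\,\partial_a\rho=6y(y+\delta)+(1-3y^2)J\ge3y^2+6\delta y+J .
\]
The right side is positive for $y\notin[-1/4,0]$. For $y\in[-1/4,0]$ it is also positive, because $J\ge(a^2-0.024)/(a^2+2.16)>0.058>3\delta^2$. Therefore $\partial_aB_a$ is positive definite.

As $a\to\infty$, $w/a$ and $-\rho/a$ converge uniformly to $w_\infty=\sqrt{(1+\cos^2\phi)/2}$ and $3\cos^2\phi/w_\infty$. So $\lambda_3>0$ for large $a$. Each $\lambda_j$ thus has exactly one zero $a_j>2/5$, and $a_1,a_2<a_3$. The corresponding energies $E_j$ are positive because $y_+=a_j-\mu>0$.

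\emph{Order of the bifurcations.} The relation
\[
(1+\mu^2+a^2)(y+\tilde y)-2\mu y\tilde y+2\mu(1+2\mu^2)=0
\]
defines a M\"obius involution $y\mapsto\tilde y$. It exchanges $y_+$ and $y_-$. It also exchanges the two complex roots of $E-U$, whose sum is $2\mu$ and whose product is $2+3\mu^2+a^2$. Hence it preserves $dy^2/(E-U)$ up to sign. Its pole lies above $y_+$, so it reverses $[y_-,y_+]$ and the sign is positive. It follows that it sends $y(t)$ to $y(T-t)$.

The relation has no real solution with $y+\tilde y=0$, and $y_++y_-<0$. So $y(t)+y(T-t)<0$, and $y(t)^2>y(T-t)^2$ for $t<T/2$. At $a=a_1$ take the positive eigenfunction $\xi$ with $\xi(T)=0$ and apply the standard two-point rearrangement: for $t<T/2$, place the smaller of $\xi(t),\xi(T-t)$ at $t$ and the larger at $T-t$. The new function vanishes at $0$. The integrals of $\dot\xi^2$ and $\xi^2$ are unchanged, and that of $y^2\xi^2$ strictly decreases. Thus $\lambda_2(a_1)<0$, and $a_1<a_2$.

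\emph{Stability.} Let $C,S$ solve \eqref{hill} with initial data $(1,0)$ and $(0,1)$. For an even Hill equation, $\Delta+2=4C(T)\dot S(T)$ and $\Delta-2=4\dot C(T)S(T)$ \cite{MW}. By Sturm theory and the positivity of the other eigenvalues, $S(T)>0$, and $C(T),\dot S(T),\dot C(T)$ have the signs of $\lambda_1,\lambda_2,\lambda_3$. This gives the stated intervals.
\end{proof}

\subsection{The period-doubled families}

\begin{definition}
An \emph{arc} is a nonconstant solution on an interval $[0,\tau]$ with $v(0)=v(\tau)=0$ and with $x>0$, $v\ge0$, $L\ge0$ on $(0,\tau)$, which is of one of two types:
\begin{itemize}
\item type 1: $u(0)=0$, $y(0)\le0$ and $x(\tau)=0$;
\item type 2: $x(0)=0$, $u(\tau)=0$ and $y(\tau)\ge x(\tau)$.
\end{itemize}
The end with zero velocity is the \emph{rest point} $(x_r,y_r)$. The end on the axis is the \emph{apex} $(0,\eta)$. Reflection in the axis and time reversal extend an arc to an orbit of period $4\tau$, which we call a \emph{horseshoe} of the same type.
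\end{definition}

The word refers only to the shape of the orbit. The two branches of a horseshoe point downward for type 1 and upward for type 2.

\begin{theorem}\label{t2}
For $j=1,2$ there is a continuous path of periodic orbits that starts at the doubly traversed orbit of the well at energy $E_j$, consists afterwards of horseshoes of type $j$, and has energy tending to infinity. In particular, a horseshoe of type $j$ exists at every energy $E>E_j$.
\end{theorem}

We will show that the inequalities defining an arc are always strict, and that arcs of bounded energy have bounded size and duration. Call a solution on $[0,t_*)$, $t_*\le\infty$, \emph{admissible} if $x,v,L\ge0$ throughout, $v(0)=x(0)u(0)=0$, $y(0)\le-\beta$, and
\begin{equation}\label{adm}
\text{either}\quad y(0)\le-\gamma,\qquad\text{or}\quad x(0)=0\ \text{ and }\ E\ge1/14 .
\end{equation}
These conditions are preserved under limits.

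\begin{lemma}\label{ladm}
Every arc is admissible.
\end{lemma}

\begin{proof}
For type 1, $L(0)=0$ forces $G\ge0$ at the rest point, that is,
\begin{equation}\label{rest}
4|y_r|(y_r^2-x_r^2)\ge b .
\end{equation}
Hence $y_r\le-\gamma$.

For type 2, $\dot v(0)=-U'(\eta)\ge0$ gives $\eta\le-\beta$. Suppose $E<1/14$. On the circle $r^2=1/3$ we have $V\ge1/6-b/\sqrt3-1/36>1/14$. Since $U$ is convex, the apex lies inside this circle, and hence so does the arc. There $Q>0$, so $u$ decreases to zero and $x\le x_r$. Integrating \eqref{N} gives
\[
x_r(b+y_r)\le N(\tau)\le2x_r(y_r^3+|\eta|^3).
\]
As $y_r\ge2y_r^3$, we get $2|\eta|^3\ge b$, and so $\eta\le-\gamma$.
\end{proof}

The next three lemmas are proved in the appendix.

\begin{lemma}\label{lA}
An admissible solution cannot converge, as $t\to t_*\le\infty$, to a state with $x>0$, $L=0$ and $1/\sqrt3\le y/x\le1$.
\end{lemma}

\begin{lemma}\label{lB}
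An admissible solution cannot reach in finite time a state with $x>0$, $u>0$, $L=G=0$ and $0<y/x<1/\sqrt3$.
\end{lemma}

\begin{lemma}\label{lC}
No arc of type 1 has its apex at the origin.
\end{lemma}

\begin{lemma}\label{strict}
On every arc, $v$ vanishes only at the two ends and $L$ only at the rest point. These zeros are simple. Moreover $|y_r|>x_r>0$ and $\eta y_r<0$.
\end{lemma}

\begin{proof}
We have $x_r>0$, and $u\ne0$ at the apex, because $x\not\equiv0$. The velocity cannot vanish at an interior time. Otherwise $v$ and $L$ would be odd about that time and nonnegative, hence zero, and the solution would be an equilibrium.

Suppose $L$ has an interior zero. There $G=0$ and $(u,v)=k(x,y)$ with $k\ne0$. Since $G+b$ is homogeneous of degree three, $\ddot L=3kbx$. So $k>0$. Then $v\ge0$ and $G=0$ give $0<y<x$, which contradicts Lemma \ref{lA} or Lemma \ref{lB}.

For type 1, $L(\tau)=-\eta u(\tau)\ge0$ and Lemma \ref{lC} give $\eta>0$ and $L(\tau)>0$. By \eqref{rest}, $y_r<-x_r$. If $G=0$ at the rest point, the acceleration there is $k(x_r,y_r)$, with $k<0$ because $v\ge0$. Then $\dot G=0$ and $\ddot G=3kb<0$, so $L$ becomes negative. Hence $\dot L(0)>0$.

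For type 2, $\eta\le-\beta$ gives $L(0)>0$. At the rest point $G\le-b$, so $\dot L(\tau)<0$. Lemma \ref{lA} excludes $y_r=x_r$.

At an interior zero of $v$, equation \eqref{v} gives $\ddot v=-6xL<0$, which is impossible. If $\dot v=0$ at the rest point, then $\ddot v=0$ and $\dddot v=-6x\dot L\ne0$ there. So $v$ and $L$ would have opposite signs nearby. At the apex of type 1, $\dot v=-U'(\eta)<0$. At the apex of type 2, $\dot v=0$ would give $\ddot v=0$ and $\dddot v=6\eta u^2<0$, so $v$ would become negative.
\end{proof}

\begin{lemma}\label{bounds}
On any set of arcs with bounded energy, the positions, the velocities, $\tau$ and $1/\tau$ are bounded.
\end{lemma}

\begin{proof}
At the maximum of $r$ on a horseshoe, \eqref{vir} gives $r^2-3br\le4E$. This bounds the positions and hence the velocities. Since $y(\tau)-y(0)\ge\beta$, $\tau$ is bounded below.

Suppose $\tau\to\infty$ along a sequence of arcs. A subsequence converges locally uniformly to a bounded admissible solution on $[0,\infty)$. On each arc, $\int v\,dt\le2\max r$ and $\int L\,dt=\int r^2d\theta\le\pi\max r^2$, where $\theta$ is the polar angle. So $v,L\to0$ along the limit solution, and its $\omega$-limit set consists of equilibria. Apart from the well, the equilibria satisfy
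\begin{equation}\label{equil}
3y^2-x^2=1,\qquad 4y(x^2-y^2)=b .
\end{equation}
They are finite in number, so the solution converges to one of them.

If this equilibrium is the well, then $E=E_0$ and the solution is constant. This violates \eqref{adm}. If it has $x,y>0$, then \eqref{equil} gives $1/\sqrt3<y/x<1$, contrary to Lemma \ref{lA}.

There remains the case $x>0>y$. Let $M=E+N+y^4$. By \eqref{N}, $\dot M=-2v(x+y)^2(x-2y)\le0$ on the part $y\le0$ of an arc. Every arc reaches $y=0$, where
\[
M=\tfrac12(u+v)^2+\tfrac12x^2+\tfrac14x^4+bx\ge0 .
\]
So $M\ge0$ on that part of every arc, and therefore at the limiting equilibrium. But \eqref{equil} gives $E=(-x^4+14x^2y^2-9y^4)/4$, $N=2x^3y$ and $x+y\ne0$ there. Hence
\[
M=-\tfrac14(x+y)^2(x^2-10xy+5y^2)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Release the particle from rest at $(\varepsilon,Y)$ and write $x=\varepsilon\xi$:
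\[
\ddot\xi=-(1+\varepsilon^2\xi^2-3y^2)\xi,\qquad \ddot y=-U'(y)+3\varepsilon^2\xi^2y,\qquad \xi(0)=1,\quad\dot\xi(0)=0 .
\]
This system is regular at $\varepsilon=0$. On the open set of $(\varepsilon,Y)$ for which $\xi$ has a positive zero, the first zero $\tau$ is simple. So $\Phi(\varepsilon,Y)=\dot y(\tau)$ is analytic there, and it is even in $\varepsilon$.

Put $O_1=(0,y_-(E_1))$ and $O_2=(0,y_+(E_2))$. Let $Z_j$ consist of $O_j$ and the rest points of all arcs of type $j$, where arcs of type 2 are followed backward in time. Then $Z_j\subset Z=\{\Phi=0,\ \varepsilon\ge0\}$.

\emph{(i) Near $O_j$ the zeros of $\Phi$ form one analytic curve $Y=Y(\varepsilon^2)$.} Set $\varepsilon=0$. Differentiate $(w\xi')'+\rho\xi=0$ with respect to $a$ at $a_j$, multiply by $\xi$ and integrate. At the end where $\xi=0$ this gives
\[
|w\,\xi'\,\partial_a\xi|=(\partial_aB_a)(\xi)>0 .
\]
So the zero of $\xi$ crosses the turning point with nonzero speed as $a$ varies. There $\ddot y\ne0$, and $Y$ is a regular function of $a$. Hence $\partial_Y\Phi(O_j)\ne0$, and the implicit function theorem applies.

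\emph{(ii) $Z_j$ is open in $Z$.} For $\varepsilon>0$ this follows from Lemma \ref{strict}, since $v$ vanishes at both ends and $L$ at the rest point for every point of $Z$. At $O_j$, orient the solution upward. Then $v$ is positive except for simple zeros at the ends. The function $\ell=L/\varepsilon=\xi v-y\dot\xi$ satisfies $\dot\ell=-\xi(4y^3+b)$, and $4y^3+b$ is strictly increasing. Also $\ell$ vanishes at the rest point, and it is positive at the apex because $y_-<0<y_+$. So $\ell$ is positive except for a simple zero at the rest point. These properties persist at nearby points of $Z$, as does the required position of the rest point.

\emph{(iii) The sets $Z_j\cap\{V\le\mathrm{const}\}$ are compact.} By Lemma \ref{bounds}, any sequence in such a set has a subsequence along which $(\varepsilon,Y,\tau)$ converges, with $\tau>0$ in the limit. If the limit has $\varepsilon>0$, it gives an arc of type $j$. If it has $\varepsilon=0$, it gives half a period of an orbit of the well, with a nonzero solution of the $j$th boundary value problem of Theorem \ref{t1}. The limit is then $O_j$.

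The zero set of a real analytic function of two variables that does not vanish identically is locally a star with an even number of branches \cite{Sullivan,EJ}. By (i), $\Phi$ does not vanish identically on the component of its domain containing $O_j$. By (i) and (ii), the component of $O_j$ in $Z_j$ is therefore a locally finite graph in which $O_j$ has degree one and every other vertex has even degree.

A finite graph has an even number of vertices of odd degree, so this graph is not compact. It thus contains a path from $O_j$ that eventually leaves every compact set. By (iii), the energy tends to infinity along this path.
\end{proof}

\section{Results}\label{results}

Let $\Gamma$ be the projection of a periodic orbit to configuration space. Its dividing surface, the set sampled by the algorithm used in \cite{KAW}, is
\[
\Sigma=\{(x,y,p_x,p_y):\ (x,y)\in\Gamma,\quad p_x^2+p_y^2=2(E-V(x,y))\}.
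\]
We write $\Sigma$ for the surface of a horseshoe and $\Sigma_0$ for that of the orbit of the well at the same energy.

On $\Sigma_0$ we have $x=0$ and $y\in[y_-,y_+]$, and each momentum ranges over $[-P_0,P_0]$ with $P_0^2=2(E-E_0)$. On $\Sigma$, $x$ ranges over an interval $[-X,X]$, the extreme values of $y$ are $y_r$ and $\eta$, and each momentum ranges over $[-P,P]$ with $P^2=2(E-\min_\Gamma V)$. Let $R=\sqrt{2(E-U(\eta))}$ be the speed at the apex.

\begin{theorem}\label{t3}
The following statements hold for horseshoes of both types.
\begin{enumerate}
\item {\bf Structure and relative position.} At every energy, $\Sigma$ is a smooth embedded 2-sphere. It meets $\Sigma_0$ transversally in the energy surface, and exactly along the circle
\[
K=\{x=0,\ y=\eta,\ p_x^2+p_y^2=R^2\},\qquad R>0 .
\]
Each of the two surfaces is crossed infinitely often, in both directions, by the periodic orbit of the other.

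\item {\bf Projections.} The $(y,p_x,p_y)$ projection of $\Sigma$ is a surface of revolution homeomorphic to a closed disc. Its boundary, the rim of the only hole, is the image of $K$. The projection is two-to-one off $K$. The hole lies at the top, in $y>0$, for type 1, and at the bottom, in $y<0$, for type 2.

The $(x,y,p_x)$ projection is a disc in the cylinder over $\Gamma$. The $(x,p_x,p_y)$ projection is a union of circles around the $x$-axis. Near the bifurcation, their radius has a strict local minimum at the apex.

\item {\bf Range near the bifurcation.} As the rest point tends to $O_j$, the ratios $X/x_r$ and $R/x_r$ have positive limits, $E-E_j=O(x_r^2)$, and $P<P_0$.

\item {\bf Range at high energy.} There are $c,C,E_*>0$, depending only on $b$, such that every horseshoe with $E\ge E_*$ satisfies
\[
cE^{1/4}\le X,\ |y_r|,\ |\eta|\le CE^{1/4},\qquad cE^{1/2}\le R\le P\le CE^{1/2},\qquad P\ge(1+c)P_0 .
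\]
\end{enumerate}
In particular, $P-P_0$ changes sign along each path of Theorem \ref{t2}.
\end{theorem}

\begin{proof}
1. By Lemma \ref{strict}, the right half of $\Gamma$ is a graph $x=g(y)$, with $g>0$ except at the apex. There it joins its mirror image smoothly. So $\Gamma$ is a simple curve that meets the axis once, at a right angle.

Near a rest point, reached at $t=0$, the position is an analytic function of $s=t^2$. Since $\nabla V\ne0$ there, $s$ is a regular parameter and $E-V$ has a simple zero at $s=0$. The momentum circles over $\Gamma$ therefore close up smoothly at both ends and form a sphere, as in \cite{Mauguiere}.

Over the apex, the projection of the energy surface to configuration space is a submersion. The orthogonal crossing thus lifts to a transversal intersection along $K$. Each of the two orbits passes through the apex twice per period, with opposite velocities normal to the other curve.

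2. The first projection is the set $p_x^2+p_y^2=2(E-V(g(y),y))$, with $y$ between $y_r$ and $\eta$. The radius vanishes only at $y_r$ and equals $R$ at $\eta$. The two halves of $\Gamma$ have the same image, and Lemma \ref{strict} gives the sign of $\eta$. The second projection is $\{(x,y)\in\Gamma,\ p_x^2\le2(E-V)\}$. For the third, $E-V$ is even in time about the apex, where its second derivative is $U'(\eta)^2-(1-3\eta^2)R^2$. This is positive near the bifurcation, since $R\to0$ and $\eta$ tends to a turning point.

3. The first two claims follow from $x=x_r\xi$ and step (i) of the proof of Theorem \ref{t2}. In a neighborhood of the segment $\{0\}\times[y_-,y_+]$ we have $V>E_0$ except at the well. A horseshoe near the bifurcation lies in this neighborhood and misses the well. Hence $P<P_0$.

4. Take any sequence of horseshoes of one type with $E\to\infty$. If we divide lengths by a factor $\Lambda\to\infty$ and multiply times by $\Lambda$, the energy becomes $E/\Lambda^4$ and the potential tends to $V_\infty=(x^4+y^4-6x^2y^2)/4$. The only critical point of $V_\infty$ is the origin.

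First, $\max r=O(E^{1/4})$. Otherwise, take $\Lambda=\max r$ along a subsequence. The limit is a zero-energy solution for $V_\infty$, defined for all time, on which $r$ attains its maximum $1$. Identity \eqref{vir} becomes $d^2r^2/dt^2=6(u^2+v^2)$. A bounded convex function on the line is constant, so the solution is an equilibrium with $r=1$. This is impossible.

Now take $\Lambda=E^{1/4}$. The rescaled durations $\tau$ are bounded. Otherwise, as in Lemma \ref{bounds}, an $\omega$-limit set would contain a complete solution for $V_\infty$ of energy $1$ with $x\ge0$ and $v\equiv L\equiv0$. If $y\ne0$ this is an equilibrium, which is impossible. If $y=0$ it solves $\ddot x=-x^3$, so $x$ changes sign.

A subsequence of the rescaled arcs therefore converges. If the rescaled $R$ tended to zero, then $x/R$ would converge to a nonzero solution of $\ddot\xi=3y^2\xi$ with $\xi=0$ at one end and $\dot\xi=0$ at the other. Convexity excludes this. So the limit has nonzero speed at the apex, and $x>0$ elsewhere.

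The rest point of the limit has $|y_r|\ge x_r$ and $V_\infty=1$, so $|y_r|>x_r$. Its apex has $\eta\ne0$, since $y=v=0$ at one time implies $y\equiv0$ for $V_\infty$. The limit therefore crosses $y=0$, and hence a diagonal $|y|=x$, at points with $x>0$. On a diagonal $V_\infty=-x^4<0$. Consequently $P^2/(2E)$ has a limit greater than $1$, while $P_0^2/(2E)\to1$.

Every sequence has such a subsequence, which gives the uniform bounds. The last assertion follows from parts 3 and 4.
\end{proof}

\section{Conclusions}\label{concl}

For $c_2^2|c_3|/(2c_1^3)\le1/81$, which includes the standard caldera, we have proved the following.

\begin{enumerate}
\item The family of the well has exactly two period-doubling bifurcations. It changes stability once more and then remains hyperbolic.
\item Both period-doubled families continue to infinite energy. The first points downward and the second upward along the whole continuation.
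\item Their dividing surfaces are always spheres. The ellipsoidal ring of \cite{KAW} is such a sphere folded in two, and the rim of its hole is the intersection with the parent surface. These surfaces have the no-recrossing property only in a local sense.
\item The position ranges grow like $E^{1/4}$. The momentum ranges and the radius of the hole grow like $E^{1/2}$. The momentum range starts below that of the parent surface and eventually exceeds it by a fixed factor.
\end{enumerate}

We have not proved that the horseshoe of each type is unique at a given energy, or that the energy and the ranges are monotone along the paths. The stability of the horseshoes, and with it the labels supercritical and subcritical, still rests on the computations of \cite{KW18,KAW}. The bound $b\le1/9$ comes from our estimates and is not claimed to be sharp.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lA}]
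Let $\sigma$ be the limiting value of $y/x$. Put $\kappa=\sigma^{-2}\in[1,3]$ and $h=\sigma x-y$. Since $L\ge0$, the ratio $y/x$ is nondecreasing, so $h\ge0$. Also $h,\dot h\to0$ as $t\to t_*$. Define
\[
W=\tfrac12\dot h^2+\tfrac12h^2-bh+\tfrac14\sigma^2x^4+\sigma x^3y-\tfrac32\sigma^2x^2y^2-\sigma xy^3+\tfrac14y^4 .
\]
From \eqref{eom},
\[
\dot W=vD,\qquad D=2\sigma x^3+3(1-\sigma^2)x^2y-6\sigma xy^2,\qquad \partial_xD=6(\sigma x+y)(x-\sigma y).
\]

While $y\ge0$ we have $x\ge y/\sigma$, so $D\ge D(y/\sigma,y)=(5\kappa-9)y^3$. Thus $W-(5\kappa-9)y^4/4$ is nondecreasing, and its limit at $t_*$ is zero. When $y=0$ we therefore have $W\le0$, and hence $h\le2b$.

While $y\le0$ we have $D\ge D(-y/\sigma,y)=(\kappa+3)y^3$. So $W\le(\kappa+3)y^4/4$ on this initial part of the solution. With $z=\sigma x$ and $s=-y$, so that $h=z+s$, this reads
\begin{equation}\label{trap}
\tfrac12\dot h^2+\tfrac12h^2-bh\le\frac{\kappa+2}4s^4-zs^3+\frac32z^2s^2+\kappa z^3s-\frac\kappa4z^4\le\frac54h^4 .
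\end{equation}
This inequality fails at $h=2.7b$, since $\frac54(2.7)^3b^2<0.35$. By continuity, $h<2.7b$ on the whole initial part. In particular $|y(0)|<\gamma$.

By \eqref{adm} we must then have $x(0)=0$ and $E\ge1/14$. But at $t=0$, \eqref{trap} and $h<0.3$ give
\[
E=\tfrac12\kappa\dot h^2+U(-h)\le2bh-h^2+4h^4\le b^2+4(0.3)^4<0.045,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lB}]
Denote the final values by a star, and let $\sigma=y_*/x_*$. The equation $G=0$ gives
\[
x_*^3=\frac b{4\sigma(1-\sigma^2)}\ge\frac{3\sqrt3}8b>(3.7b)^3 .
\]
The function $L-\beta u$ is nonnegative at $t=0$ and equals $-\beta u_*<0$ at $t_*$. Let $t_0$ be its last zero, and put $x_0=x(t_0)$.

On $(t_0,t_*]$ we have $0\le L<\beta u$. So $x$ increases and $0\le d(y/x)/dx\le\beta/x^2$. Integration gives
\[
-\beta(1-x/x_*)\le y\le\sigma x .
\]
In particular $Q>0$, so $1/u$ is an increasing function of $x$. By \eqref{L},
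\begin{equation}\label{neg}
-\beta u_*=\int_{x_0}^{x_*}(G+\beta Q)\frac{x\,dx}u,\qquad G+\beta Q=(\beta+4y)x^2-y^2(4y+3\beta)-\beta^3 .
\end{equation}

If $y\ge0$, then $x^2\ge3y^2$ and
\[
G+\beta Q\ge\beta x^2+8y^3-3\beta y^2-\beta^3\ge\beta x^2-\tfrac{17}{16}\beta^3 .
\]
If $y\le0$, then $y^2(4y+3\beta)\le\beta^3/4$. In both cases
\[
G+\beta Q\ge F(x):=\beta x^2(4x/x_*-3)-\tfrac54\beta^3 .
\]
The function $F$ changes sign once, from negative to positive, at a point $x_c\in(0,x_*)$. Moreover
\[
\int_0^{x_*}xF\,dx=\frac{\beta x_*^2}{20}\Big(x_*^2-\frac{25}2\beta^2\Big)>0 .
\]
If $x_0\ge x_c$, the integral in \eqref{neg} is positive. If $x_0<x_c$, the monotonicity of $1/u$ bounds it below by $u(x_c)^{-1}\int_0^{x_*}xF\,dx>0$. Both cases contradict \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lC}]
Suppose such an arc exists. Reverse time and replace $y$ by $-y$, which changes the sign of $b$ in $V$ and $N$. We obtain a solution of
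\[
\ddot x=-xQ,\qquad \ddot y=b-y-y^3+3x^2y
\]
that leaves the origin with velocity $(u_0,0)$, has $x>0$ and $v\ge0$, and comes to rest at $(x_r,y_r)$. By \eqref{rest}, $4y_r(y_r^2-x_r^2)\ge b$ and $y_r\ge\gamma$. We will show that it turns back toward the axis too fast to stop.

\emph{Step 1: $u_0^2>0.26$.} Suppose $y_r<1/\sqrt3$. Then $Q>0$ and $x\le x_r$ throughout, and \eqref{N} gives
\[
y_r-b+y_r(y_r^2-x_r^2)\le2y_r^3 .
\]
Hence $3b/4\ge y_r(1-2y_r^2)>\gamma/3>0.9b$, which is false. So the solution reaches $y=1/\sqrt3$. There $V\ge1/6-b/\sqrt3+1/36>0.13$, and $u_0^2=2E>0.26$.

\emph{Step 2: $x$ turns back before $y$ reaches $1/4$.} Let $t_1$ be the first time at which $y=1/4$, and let $A=\max_{[0,t_1]}x$. On $[0,t_1]$ we have $Q\ge13/16+x^2$. So $x$ is concave and
\begin{equation}\label{ulow}
u^2\ge(A^2-x^2)\Big(\frac{13}{16}+\frac{A^2+x^2}2\Big).
\end{equation}
Let $t_2\le t_1$ be the time at which $x$ has decreased from $A$ to $\sqrt3A/2$. If there is no such time, put $t_2=t_1$. Substituting $x=A\sin\phi$ gives
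\[
t_2\le\int_0^{2\pi/3}\Big(\frac{13}{16}+A^2\,\frac{1+\sin^2\phi}2\Big)^{-1/2}d\phi .
\]
Let $I=\int_0^{2\pi/3}((1+\sin^2\phi)/2)^{-1/2}d\phi$. The part over $[0,\pi/2]$ is the complete elliptic integral of modulus $1/\sqrt2$, whose value is $1.85407\ldots$. The remainder is at most $\int_0^{\pi/6}(1-\alpha^2/2)^{-1/2}d\alpha<0.537$. Thus $I<2.392$. The reverse Minkowski inequality with exponent $-1/2$ gives
\[
t_2^{-2}\ge\frac{13}{16}\Big(\frac3{2\pi}\Big)^2+\frac{A^2}{I^2}\ge0.185+0.174A^2=:\bar t^{\,-2}.
\]

Put $k^2=3A^2-1$, which may be negative, and $m=k^2\bar t^{\,2}$. Then $\bar t^{\,2}=(1-0.058m)/0.243$ and $-5.41<m<17.25$. On $[0,t_2]$ we have $\ddot y\le b+k^2y$. Since $m>-\pi^2$, the kernel $\sinh(kt)/k$ is nonnegative on $[0,\bar t\,]$. Variation of constants gives
\[
y(t_2)\le b\,\frac{\cosh k\bar t-1}{k^2}=\frac b{0.486}(1-0.058m)\Psi(m),\qquad \Psi(m)=\sum_{n\ge0}\frac{2m^n}{(2n+2)!}.
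\]
For $m\ge0$, all terms of degree at least three in $(1-0.058m)\Psi$ have negative coefficients. So this product is at most $1+0.0254m-0.00205m^2<1.08$. For $-5.41<m<0$ we have $\Psi\le1+m/12+m^2/360\le1-0.068|m|$, so the product is at most $1$. Therefore $y(t_2)\le20/81<1/4$. This proves $t_2<t_1$, so $x(t_2)=\sqrt3A/2$ and $u(t_2)<0$.

\emph{Step 3: the velocity at $t_2$.} Since $u=0$ at $x=A$, we have $u_0^2\le A^2+A^4/2$. Step 1 gives $A^2>0.2$, so $k^2>-0.4$. Multiplying $\ddot y\le b+k^2y$ by $v$ and integrating gives $v^2\le2y/9+k^2y^2$. The right side increases on $[0,1/4]$. Together with \eqref{ulow}, this shows that at $t_2$
\begin{equation}\label{uv}
v<\frac{\sqrt3}4A<\frac A8\sqrt{13+14A^2}\le|u| .
\end{equation}
If $A\ge5/2$, then $k>4.2$ and $\ddot y\le b\cosh kt$. In that case we also have $v\le b\sinh(\sqrt{17.25})/4.2<0.85$.

\emph{Step 4: the solution cannot stop.} Let $q=x+y$ and $f(q)=q^2/2-bq-q^4/8$. Then
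\[
\ddot q=-f'(q)-\tfrac32q(x-y)^2 .
\]
At $t_2$ we have $\dot q<0$, and $q_2=q(t_2)$ satisfies $1/3<q_2\le\sqrt3A/2+1/4$. The quantity $\dot q^2/2+f(q)$ is nondecreasing while $\dot q<0$. Since the solution comes to rest, $\dot q$ has a first zero after $t_2$, at a value $q_3\in[0,q_2)$. Thus, with $u$ and $v$ evaluated at $t_2$,
\[
\tfrac12(|u|-v)^2\le f(q_3)-f(q_2).
\]
Now $f\le f(1/3)$ on $[0,1/3]$, $f'>0$ on $[1/3,4/3]$, and $-f'(q)\le q(q^2-11/6)/2$ for $q\ge4/3$. So the right side is at most $\frac18\max(q_2^2-11/6,0)^2$. As $|u|>v$, it follows that
\begin{equation}\label{last}
|u|\le v+\tfrac12q_2^2-\tfrac{11}{12}\le v+0.375A^2+0.2166A-0.885 .
\end{equation}

Suppose $A\le5/2$. By the Cauchy--Schwarz inequality, $\sqrt{13+14A^2}\ge(13+35A)/\sqrt{100.5}$, so $|u|\ge0.162A+0.436A^2$. With \eqref{uv} and \eqref{last} this gives $0.061A^2-0.488A+0.885\le0$. But this polynomial decreases on $[0,5/2]$ and exceeds $0.04$ at $5/2$.

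Suppose $A\ge5/2$. Then $|u|\ge0.467A^2$ and $v<0.85$, so \eqref{last} gives $0.092A\le0.2166$. This is also false.
\end{proof}

\end{document}
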